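\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{them}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[On complete product Lagrangian submanifolds]
{On complete product Lagrangian submanifolds in complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lagrangian submanifolds whose induced metric is a Riemannian product.
The main result states that a complete simply connected submanifold of this kind
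in $\CP^n$ is flat or a Calabi product, in which every non-flat de Rham factor
appears as a factor. Neither minimality nor any curvature condition is assumed.
Examples show that the result fails without completeness, and that its analogue
fails in complex Euclidean and complex hyperbolic spaces. For minimal
submanifolds we also obtain a local classification, with arbitrary factors, in
all complex space forms.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $\tilde M^n(4\tilde c)$ be the simply connected complex space form of complex
dimension $n$ and holomorphic sectional curvature $4\tilde c$, that is, $\CP^n$,
$\C^n$ or $\mathbb{CH}^n$. An immersion of an $n$-manifold into
$\tilde M^n(4\tilde c)$ is Lagrangian if the complex structure $J$ maps its
tangent spaces onto its normal spaces. We ask what can be said about such an
immersion when its induced metric is a Riemannian product.

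In $\CP^n$ the standard examples are the Calabi products of lower dimensional
Lagrangian immersions (see \cite{CLU,LW} and Definition \ref{def1}). Li and Wang
\cite{LW} characterized them by conditions on the second fundamental form. The
question is whether they can be recognized from the metric alone. For
submanifolds of Euclidean space in low codimension, questions of this type go back
to Moore \cite{M} and to Alexander and Maltz \cite{AM}.

Ejiri \cite{E} proved that a minimal Lagrangian submanifold of constant sectional
curvature in $\tilde M^n(4\tilde c)$ is totally geodesic or flat. Cheng, Hu, Moruz
and Vrancken \cite{CHMV} then classified the minimal Lagrangian isometric
immersions of a product $M_1(c_1)\times M_2(c_2)$ of two manifolds of constant
sectional curvature. They showed that $c_1c_2=0$, and that the non-flat examples
are Calabi products of points and one totally geodesic sphere. Later results in
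this direction keep a condition on the curvature and one on the mean curvature.
Hu, Li and Xing \cite{HLX} treat minimal Legendrian submanifolds with parallel
Ricci tensor in dimensions $3$ and $4$, and Luo and Xing \cite{LX} treat constant
sectional curvature with conformal Maslov form. In affine geometry, a related
splitting theorem for complete hyperbolic affine hyperspheres is given in
\cite{R}.

We show that for complete submanifolds of $\CP^n$ both conditions can be removed.
Manifolds are connected, and manifolds and immersions are $C^\infty$.

\begin{thm}
Let $\psi:M^n\to\CP^n(4)$ be a Lagrangian isometric immersion of a complete,
simply connected, non-flat Riemannian manifold, with de Rham decomposition
$$
M^n=\R^{n_0}\times M_1^{n_1}\times\cdots\times M_k^{n_k},
$$
where $M_1,\ldots,M_k$ are irreducible and non-flat. Then $n_0\ge k-1$. Moreover,
there are Lagrangian immersions $\psi_j:M_j\to\CP^{n_j}(4)$, $1\le j\le k$, each
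isometric up to a constant factor, such that
\begin{enumerate}
\item if $n_0=k-1$, then $\psi$ is congruent to a Calabi product of
$\psi_1,\ldots,\psi_k$;
\item if $n_0\ge k$, then $\psi$ is congruent to a Calabi product of
$\psi_0,\psi_1,\ldots,\psi_k$, where $\psi_0:\R^{n_0-k}\to\CP^{n_0-k}(4)$ is a flat
Lagrangian immersion (a point if $n_0=k$).
\end{enumerate}
\end{thm}

Conversely, the factors of a Calabi product can be chosen freely. We do not
classify the flat factor $\psi_0$: flat Lagrangian submanifolds depend on
arbitrary functions and are governed by a soliton equation, see \cite{TW}.
Passing to the universal cover, we obtain at once:

\begin{cor}\label{cor:1.1}
A complete non-flat Lagrangian submanifold of $\CP^n$ has reducible restricted
holonomy if and only if its universal cover is a Calabi product with at least two
factors. In particular, a Riemannian product of two closed manifolds of positive
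dimension with finite fundamental groups has no Lagrangian isometric immersion
into $\CP^n$.
\end{cor}

Example \ref{exa:5.1} shows that completeness cannot be omitted, and Example
\ref{exa:5.2} shows that the analogous splitting fails for $\tilde c\le0$. For
minimal immersions, the local part of our argument is enough to treat every case.

\begin{them}\label{thm:1.1}
Let $\psi:M'\times M''\to\tilde M^n(4\tilde c)$ be a minimal Lagrangian isometric
immersion of a Riemannian product of manifolds of positive dimension, not
necessarily complete. Then $\tilde c\ge0$. Moreover,
\begin{enumerate}
\item if $\tilde c=0$, then $\psi$ is a product of minimal Lagrangian immersions of
$M'$ and $M''$ into orthogonal complex subspaces;
\item if $\tilde c>0$, say $\tilde c=1$, then $\psi$ is locally a Calabi product
\eqref{eq:calabi} of at least two minimal Lagrangian immersions, each a point or
irreducible and non-flat, with $r_j^2=\frac{n_j+1}{n+1}$.
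\end{enumerate}
\end{them}

For a product of any number of manifolds of constant curvature, Ejiri's theorem
shows that the non-flat factors in (2) are totally geodesic, so that they
contribute factors of curvature $\frac{n+1}{n_j+1}$ to the metric. With two
factors one recovers the theorem of \cite{CHMV}.

\begin{rem}\label{rm:1.1}
The second fundamental form makes each tangent space of $\R\times M$ a commutative
algebra, and Calabi products correspond to parallel fields of ideals. The first
step of the proof finds such a field on an open set. Without minimality there is
no analytic continuation, and ideals can merge from point to point. The second
and main step overcomes this. The tensor which measures the failure of an ideal
to be parallel satisfies a symmetric hyperbolic system, and we propagate its
vanishing through the balls of a Finsler metric adapted to that system.

Lemma \ref{lem:block} extends \cite[Lemma 3.2]{CHMV}, using the decomposition of
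the tangent space under the curvature operators as in Szab\'o \cite{S}. Lemma
\ref{lem:chart} is a non-associative analogue of the decomposition of
$F$-manifolds \cite{H}. In the flat case, \eqref{eq:wave} is a part of the $n$-wave
(Darboux--Egoroff) system, cf.\ \cite{TW}.
\end{rem}

\section{Preliminaries}\label{sect:2}

Let $\psi:M^n\to\tilde M^n(4\tilde c)$ be a Lagrangian isometric immersion. Write
its second fundamental form as $h(X,Y)=JA_XY$. The cubic form $\la A_XY,Z\ra$ is
totally symmetric. The Codazzi equation says that its covariant derivative is
totally symmetric too, and the Gauss equation is
\begin{equation}\label{eq:gauss}
R(X,Y)Z=\tilde c\,(\la Y,Z\ra X-\la X,Z\ra Y)+[A_X,A_Y]Z.
\end{equation}
Conversely, a symmetric cubic form satisfying these two equations on a simply
connected Riemannian manifold comes from a Lagrangian isometric immersion, unique
up to congruence (see \cite{CDVV}).

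Let $\hat M=\R\times M$ be the Riemannian product, and let $e=\partial/\partial\theta$
be the unit field along $\R$. We keep the notation $\nabla$, $R$ on $\hat M$. Define
a commutative multiplication on $T\hat M$, with unit $e$, by
$$
XY=A_XY+\tilde c\,\la X,Y\ra e,\qquad X,Y\in TM=e^\perp,
$$
and put $L_xy=xy$. Then \eqref{eq:gauss} becomes
\begin{equation}\label{eq:comm}
R(x,y)=[L_x,L_y],\qquad x,y\in T\hat M.
\end{equation}
At a given point, let $N$ be the common kernel of the operators $R(x,y)$. By the
symmetries of $R$, we have $z\in N$ if and only if $L_z$ commutes with every $L_x$.
A nonzero subspace of $N^\perp$ which is invariant and irreducible under the
operators $R(x,y)$ will be called a \emph{block}. Blocks have dimension at least
$2$, and $N^\perp$ is an orthogonal sum of blocks.

\begin{lem}\label{lem:block}
Let $W$ be a block. Then $R(W,W^\perp)=0$, and there is $\eta\in W^\perp$ with
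\begin{equation}\label{eq:eta}
zx=\la z,\eta\ra x,\qquad x\in W,\ z\in W^\perp.
\end{equation}
If $V$ is a parallel distribution, then $W\subset V$ or $W\subset V^\perp$.
\end{lem}

\begin{proof}
Let $x,y\in W$ and $z,z'\in W^\perp$. The pair symmetry of $R$ gives $R(x,z)=0$, and
the first Bianchi identity gives $R(x,y)z=0=R(z,z')x$. Hence the operators
$R(x,y)$, $x,y\in W$, act irreducibly on $W$ and their images span $W$. By
\eqref{eq:comm}, $L_z$ commutes with $L_x$ and $L_y$, and so with $R(x,y)$. Thus
$L_z$ preserves $W$. It is symmetric on $W$, hence scalar, which proves
\eqref{eq:eta}. Finally, the projection of $R(x,y)w$ to $V$ is $R(x_V,y_V)w$, where
$x_V,y_V$ are the projections of $x,y$. So $W=(W\cap V)\oplus(W\cap V^\perp)$, and
both summands are invariant.
\end{proof}

From here to the end of Section \ref{sect:3} we assume $\tilde c=1$. Then
$C(x,y,z):=\la xy,z\ra$ and $\nabla C$ are totally symmetric on $\hat M$.

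An \emph{ideal} at $\xi\in\hat M$ is a subspace $K\subset T_\xi\hat M$ invariant
under all $L_x$. Then $K^\perp$ is an ideal too, and $K\cdot K^\perp=0$. We always
write $P,Q$ for the orthogonal projections onto $K,K^\perp$, and $p=Pe$, $q=Qe$.
Since $P$ commutes with all $L_x$, we have $L_p=P$ and $p\in N$. Therefore the
projections onto any two ideals commute. Consequently $T_\xi\hat M$ is the
orthogonal sum of its \emph{simple} (minimal nonzero) ideals, and every ideal is a
sum of some of these. For $z\in N$ the eigenspaces of $L_z$ are ideals, so $L_z$ is
scalar on each simple ideal. Hence the units of the simple ideals form a basis of
$N$. As $L_z=L_{Pz}$ on $K$, we also have
\begin{equation}\label{eq:scalar}
L_z|_K=0\iff z\perp K;\qquad z\perp(K\cap e^\perp)\ \Longrightarrow\ L_z|_K
\text{ is scalar}.
\end{equation}

\begin{lem}\label{lem:simple}
For each block $W$, the space $K_W=W\oplus\R\eta$ is a simple ideal and
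$K_W\cap e^\perp=W$. All other simple ideals have dimension $1$.
\end{lem}

\begin{proof}
By \eqref{eq:eta}, $\la e,\eta\ra=1$ and $xy\in W+\la x,y\ra\eta$ for $x,y\in W$.
For $z\perp W$ we have $z(xx)=x(zx)=\la z,\eta\ra xx$, and so
$z\eta=\la z,\eta\ra\eta$. Thus $K_W$ is an ideal. Ideals are invariant under the
curvature operators, so an ideal in $K_W$ contains $W$ or lies in $\R\eta$. In the
first case it contains $\eta$. In the second it is zero, since $x\eta=|\eta|^2x$.
Any other simple ideal is orthogonal to all blocks. It therefore lies in $N$ and
is spanned by its unit.
\end{proof}

\begin{definition}[cf.\ \cite{CLU,LW}]\label{def1}
Let $\psi_j:(M_j,g_j)\to\CP^{n_j}(4)$, $1\le j\le s$, $n_j\ge0$, be Lagrangian
isometric immersions with horizontal lifts $\tilde\psi_j:M_j\to\mathbb S^{2n_j+1}(1)$.
Let $r_j>0$ be constants with $\sum r_j^2=1$, and let $n+1=\sum(n_j+1)$. The
\emph{Calabi product} is the Lagrangian immersion
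\begin{equation}\label{eq:calabi}
\Pi\big(r_1e^{iu_1}\tilde\psi_1,\ldots,r_se^{iu_s}\tilde\psi_s\big)
\end{equation}
of $\{u\in\R^s:\sum r_j^2u_j=0\}\times M_1\times\cdots\times M_s$ into $\CP^n(4)$,
where $\Pi$ is the Hopf fibration. Its induced metric is $\sum r_j^2(du_j^2+g_j)$.
\end{definition}

The next lemma is Moore's argument \cite{M}, applied to the Hopf lift.

\begin{lem}\label{lem:calabi}
Let $M$ be simply connected, and let $T\hat M=K_1\oplus\cdots\oplus K_s$, where the
$K_j$ are nonzero parallel fields of ideals, with units $p_j$. Then $\psi$ is
locally congruent to a Calabi product with $TM_j=K_j\cap e^\perp$ and $r_j=|p_j|$.
If $M$ is complete, this holds globally.
\end{lem}

\begin{proof}
Let $\tilde\psi$ be a horizontal lift of $\psi$. Then
$F=e^{i\theta}\tilde\psi:\hat M\to\C^{n+1}$ is a Lagrangian isometric immersion,
with $F_*e=iF$ and Gauss formula
\begin{equation}\label{eq:lift}
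x(F_*y)=F_*\nabla_xy+iF_*(xy).
\end{equation}
Hence the mutually orthogonal complex subspaces $\C F_*K_j$ are constant. The
corresponding components $F_j=-iF_*p_j$ of $F$ satisfy $|F_j|=r_j$, $dF_j=F_*P_j$
and $p_j(F_j)=iF_j$. By de Rham's theorem, $\hat M=\R^s\times M_1\times\cdots\times M_s$
(locally, or globally if $M$ is complete) with $p_j=\partial/\partial u_j$. Thus
$F_j=r_je^{iu_j}\tilde\psi_j$, where $\tilde\psi_j$ is a horizontal immersion of
$M_j$. Finally, $d\theta=\sum r_j^2du_j$.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:3}

\subsection{Smooth fields of ideals}\label{sect:3.1}

In this subsection $K$ is a smooth field of ideals on an open subset of $\hat M$,
or more generally on a manifold to which the structure of $\hat M$ is pulled back
by a local diffeomorphism. Let $D$ denote the connections induced on $K$, $K^\perp$
and $\mathrm{Hom}(K^\perp,K)$.

\begin{lem}\label{lem:B}
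There is a smooth section $B$ of $\mathrm{Hom}(K^\perp,K)$, with image in $N$, such
that
\begin{equation}\label{eq:B}
P\nabla_zu=z\,Bu-B(zu)=[L_z,B]u
\end{equation}
for all $z$ and all sections $u$ of $K^\perp$. In particular, $\nabla P=0$ exactly
where $B=0$. For $v=q+\mu e$, $\mu\in\R$, we have
\begin{equation}\label{eq:wave}
D_zB+[L_z,D_vB]=0.
\end{equation}
\end{lem}

\begin{proof}
Put $\sigma_zu=P\nabla_zu$ and $B=\sigma_p$. Let $x,y,w\in K$ and $u,u'\in K^\perp$.
Differentiating $C(K,K^\perp,\cdot)=0$ gives
\begin{equation}\label{eq:dC}
(\nabla_zC)(u,y,w)=-\la\sigma_zu,yw\ra,\qquad
(\nabla_zC)(y,u,u')=\la y,\sigma_z(uu')\ra.
\end{equation}
The symmetry of $\nabla C$ yields $y\,\sigma_xu=x\,\sigma_yu$. With $y=p$ we get
$\sigma_xu=x\,Bu$. Substituting this back gives $[L_x,L_y]Bu=0$, and so $Bu\in N$.
Next, $(\nabla_pC)(y,u,u')=(\nabla_uC)(u',y,p)$ gives $\sigma_uu'=-B(uu')$. This
proves \eqref{eq:B}.

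The curvature operators preserve $K^\perp$, which means that the one-form $\sigma$
satisfies $d^D\sigma=0$. The diagonal blocks of the Codazzi equation
$d^\nabla L=0$ give $d^DL=0$. Since $\sigma=[L,B]$, it follows that
$[L_{z'},D_zB]=[L_z,D_{z'}B]$ for all $z,z'$. Take $z'=v$ and note that
$[L_v,\cdot\,]=-\mathrm{id}$ on $\mathrm{Hom}(K^\perp,K)$.
\end{proof}

\begin{lem}\label{lem:chart}
Every point has a neighbourhood $U'\times U''$, a product of balls, on which
$K=TU'$, $K^\perp=TU''$, and the multiplication is the direct sum of a
multiplication on $TU'$ and one on $TU''$. The local flows of $p$ and $q$ preserve
$K$, $K^\perp$ and the multiplication.
\end{lem}

\begin{proof}
By \eqref{eq:B}, $\la\nabla_xy,u\ra=-\la xy,Bu\ra$ and $P\nabla_uu'=-B(uu')$. So $K$
and $K^\perp$ are integrable, which gives $U'\times U''$. Let $x,y$ be vector fields
on $U'$ and $u$ a vector field on $U''$. Then $P\nabla_ux=P\nabla_xu=x\,Bu$. Using
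\eqref{eq:dC} and $Bu\in N$, we find $P(\nabla_uL)_xy=-(xy)Bu$, and hence
$$
P[u,xy]=P\nabla_u(xy)-P\nabla_{xy}u=(-1+2-1)(xy)Bu=0.
$$
Thus $xy$ is a vector field on $U'$. The same argument applies to $K^\perp$. In
particular $p$ and $q$ are vector fields on $U'$ and $U''$. The flow of $e=p+q$
preserves the multiplication, hence so do the flows of $p$ and $q$.
\end{proof}

We call $U'\times U''$ a \emph{product chart} for $K$. The Riemannian metric need
not be a product in this chart. We therefore introduce the continuous Finsler norm
$$
\|z\|=\text{the largest absolute value of an eigenvalue of }L_z.
$$
It depends only on the multiplication, and it satisfies
\begin{equation}\label{eq:norm}
|z|=|L_ze|\le\|z\|,\qquad \|z\|=\max\{\|Pz\|,\|Qz\|\}.
\end{equation}
In the rest of Section \ref{sect:3}, \emph{speed, length and distance refer to
this norm}, and curves are Lipschitz. Geodesics remain those of $\nabla$.

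\begin{lem}\label{lem:prop}
Let $\phi_s$ be the flow of $v=q+\mu e$, and let $c(t)$, $0\le t\le T$, be a curve
with $\|P\dot c\|+\|Q\dot c\|\le1$. Suppose that $\Gamma(t,s)=\phi_s(c(t))$ is
defined for $|s|\le T-t$, and that $B=0$ at $\Gamma(0,s)$ for $|s|\le T$. Then $B=0$
at $c(T)$.
\end{lem}

\begin{proof}
Along $\Gamma$, equation \eqref{eq:wave} reads $D_tB+\mathcal AD_sB=0$, where
$\mathcal A=[L_{\partial_t\Gamma},\cdot\,]$ is self-adjoint on
$\mathrm{Hom}(K^\perp,K)$. By Lemma \ref{lem:chart}, its operator norm is at most
$\|P\dot c\|+\|Q\dot c\|\le1$. Also, $D_s\mathcal A$ is bounded. For almost every $t$,
$$
\partial_t|B|^2=-\partial_s\la B,\mathcal AB\ra+\la B,(D_s\mathcal A)B\ra.
$$
Hence the Lipschitz function $E(t)=\int_{t-T}^{T-t}|B|^2ds$ satisfies
$E'\le\mathrm{const}\cdot E$. As $E(0)=0$, we get $E\equiv0$, and the assertion
follows by continuity.
\end{proof}

\begin{lem}\label{lem:cone}
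Suppose that $K$ is simple at every point, and put $r=|p|$. Then $B=0$ exactly
where $dr=0$. If moreover $W=K\cap e^\perp\ne0$, then $dr(W)=0$ and $W^\perp$ is
totally geodesic. Along any geodesic tangent to $W^\perp$, the function $r$ is
affine, and $W$ and $r^2R|_W$ are parallel.
\end{lem}

\begin{proof}
Since $K\cap N=\R p$, we have $Bu=\la u,\kappa\ra p$ for some $\kappa\in K^\perp$.
By \eqref{eq:B},
$$
P\nabla_zp=-P\nabla_zq=\la z,\kappa\ra p-\la q,\kappa\ra Pz.
$$
Taking the inner product with $p$ gives
$\operatorname{grad}\log r=\kappa-r^{-2}\la q,\kappa\ra p$. This proves the
assertions on $dr$. Together with \eqref{eq:B}, these formulas show that, for any
section $z'$ of $W^\perp=\R p\oplus K^\perp$,
$$
(\nabla_zz')_W=z'(\log r)\,z_W.
$$
So the metric is locally a warped product, with base tangent to $W^\perp$, fibre
tangent to $W$ and warping function $r$. We use the curvature formulas for warped
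products \cite[Ch.~7]{O}. Since $R(W,W^\perp)=0$, the Hessian of $r$ on the base
vanishes. Thus $r$ is affine along its geodesics and $|dr|$ is constant. In a frame
of $W$ parallel along such a geodesic, $r^2R|_W$ is the curvature tensor of the
fibre minus that of constant curvature $|dr|^2$. It is therefore constant.
\end{proof}

\subsection{Regular and admissible ideals}\label{sect:3.2}

Let $\I$ be the set of all ideals at all points of $\hat M$. Identifying $K$ with
its unit $p$, we regard $\I$ as the closed subset $\{p\in N:pp=p\}$ of the unit
ball bundle. The dimension is locally constant on $\I$. So is
$\dim(K\cap K')=\operatorname{trace}PP'$ for two ideals at a common variable point.
In particular, inclusions between ideals persist under continuous variation.

The linearization $2P-\mathrm{id}$ of the equation $pp=p$ is invertible. By the
implicit function theorem, near each of its points $K$ the set $\I$ is contained in
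the graph of a smooth vector field. We call $K$ \emph{regular} if $\I$ coincides
with this graph near $K$. Equivalently, $K$ extends to a continuous field of ideals
on a neighbourhood; the extension is then smooth and locally unique. The regular
ideals form an open subset $\I^{\rm reg}$ of $\I$. It is a manifold, locally
diffeomorphic to $\hat M$, with a tautological smooth field of ideals.

Intersections of regular ideals are regular. So every ideal $K$ lies in a smallest
regular ideal $\bar K$, its \emph{hull}. By a \emph{limit ideal} at $\xi$ we mean a
limit of simple ideals at points $\xi_i\to\xi$.

\begin{lem}\label{lem:hull}
There is a chain $K=K^0\subset K^1\subset\cdots\subset K^l=\bar K$ with
$K^{j+1}=K^j+S^j$, where $S^j$ is a limit ideal, $S^j\cap K^j\ne0$ and
$S^j\not\subset K^j$.
\end{lem}

\begin{proof}
Add such limit ideals as long as possible, and call the result $K^l$. A limit ideal
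is either contained in a given regular ideal or orthogonal to it. Hence
$K^l\subset\bar K$. Now let $\xi_i\to\xi$. Along a subsequence the simple ideals at
$\xi_i$ converge, and each limit is contained in $K^l$ or orthogonal to it. So $K^l$
is a limit of ideals at the points of this subsequence. As the sequence was
arbitrary, $K^l$ is regular.
\end{proof}

From now on $M$ is complete and simply connected, and $V\subset T\hat M$ is the
parallel distribution tangent to the non-flat irreducible factor $M_1$. Let
$m_0\ge3$ be the largest dimension of an ideal $K_W$ with $W\subset V$ a block,
taken over all points. Let $\mathcal S$ be the set of such ideals of dimension $m_0$.

\begin{lem}\label{lem:seed}
The members of $\mathcal S$ are regular, and their local extensions are parallel and
belong to $\mathcal S$. There is a parallel vector field $\nu\perp V$ on $\hat M$, with
$\la\nu,e\ra\ne0$, such that
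$$
H:=V\oplus\R\nu
$$
contains a member of $\mathcal S$.
\end{lem}

\begin{proof}
Let $K=K_W\in\mathcal S$. A limit ideal which meets $K$ nontrivially contains $K$. By
Lemmas \ref{lem:block} and \ref{lem:simple} it is a limit of ideals $K_{W_i}$ with
$W_i\subset V$, so it equals $K$ by the choice of $m_0$. Thus $K$ is regular. Its
extension is simple at nearby points, since nonzero proper subideals would
accumulate at such a subideal of $K$. Hence the extension belongs to $\mathcal S$.

Let $\gamma:\R\to\hat M$ be a geodesic with $\dot\gamma(0)\perp W$, and let $W(s)$ be
the parallel translate of $W$. We claim that $W(s)$ is always a block, so that
$K_{W(s)}\in\mathcal S$. By Lemma \ref{lem:cone} this is an open condition on $s$, and
on an interval where it holds, $r$ is affine and $r^2R|_{W(s)}$ is parallel and
nonzero. At a finite endpoint $s_0$ of such an interval $R$ is bounded, so $r$ has
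a positive limit. Then $W(s_0)$ is invariant under the curvature operators and
$R|_{W(s_0)}$ is a positive multiple of the translate of $R|_W$. Hence $W(s_0)$ is a
block, and the claim follows. Now $r$ is a positive affine function on $\R$, so it
is constant. Therefore $dr=0$ and $B=0$ on $\mathcal S$.

Write $\hat M=M_1\times Y$ with $W\subset T_aM_1$. The same $W$ is a block at every
point of $\{a\}\times Y$. By what we have just proved, $K_W$ and its unit $p$ are
parallel along $\{a\}\times Y$. The $TY$-component $\nu$ of $p$ is thus a parallel
field on $Y$, and hence on $\hat M$. We have $\la\nu,e\ra=|p|^2$ and $K_W\subset H$.
\end{proof}

Note that $H\cap e^\perp=V$. Our aim is to show that $H$ is an ideal at every point.

\begin{definition}\label{def2}
An ideal $K$ is \emph{admissible} if $K\subset H$ and
$(\nabla C)(K,K^\perp,\cdot,\cdot)=0$ at its base point.
\end{definition}

Sums and limits of admissible ideals are admissible. By \eqref{eq:dC}, a regular
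ideal in $H$ is admissible if and only if $B=0$ at its base point.

\begin{lem}\label{lem:adm}
If $K$ is admissible and $\dim K\ge2$, then $\bar K$ is admissible.
\end{lem}

\begin{proof}
We use the chain of Lemma \ref{lem:hull}, and first show by induction that
$K^j\subset H$. Assume this for $j$, and put $S=S^j$. Then $\dim S\ge2$, so
$S\cap e^\perp$ is a limit of blocks and lies in $V$ or in $V^\perp$.

Suppose that $S\cap e^\perp\subset V^\perp$. For $z\in K^j\cap e^\perp\subset V$, the
operator $L_z$ is scalar on $S$ by \eqref{eq:scalar}. It vanishes on
$S\cap(K^j)^\perp\ne0$, so $z\perp S$. Hence the nonzero ideal $S\cap K^j$ is spanned
by the unit of $K^j$. This forces $\dim K^j=1$, a contradiction. Therefore
$S\cap e^\perp\subset V$. For $z\perp H$, the operator $L_z$ is then scalar on $S$
and vanishes on $S\cap K^j\ne0$. So $z\perp S$, that is, $S\subset H$.

Now let $B$ be the tensor of the extension of $\bar K$, let $u$ be a local section
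of $\bar K^\perp$, and put $z=Bu$. As $z$ is continuous and takes values in $N$, the
operator $L_z$ is scalar on every limit ideal. For $y\in K$, formula \eqref{eq:dC}
gives $\la z,y\ra=-(\nabla_{\bar p}C)(u,y,\bar p)=0$, where $\bar p$ is the unit of
$\bar K$. Thus $L_z$ vanishes on $K$, and inductively on every $K^j$. Hence $z=0$ at
the base point.
\end{proof}

\subsection{Propagation of admissible ideals}\label{sect:3.3}

A \emph{flag} is a pair $\zeta=(G,K)$ of ideals at the same point with $G\subset K$.
A \emph{path} of ideals or flags is a continuous family over a curve in $\hat M$; its
speed and length are those of that curve. By \eqref{eq:norm} and completeness,
closed balls in $\hat M$ are compact. Over a compact set, $\I$ is compact and is
covered by finitely many of the smooth graphs described above. So the
Arzel\`a--Ascoli theorem applies to paths of speed at most $1$ and bounded duration
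which start in a compact set, and limit paths again have speed at most $1$.

Fix a point $\xi_*$ and an ideal $G_*$ at $\xi_*$. For $G\in\I$, let
$\rho(G)\in[0,\infty]$ be the infimum of the lengths of paths from $G_*$ to $G$. The
infimum is attained when it is finite, and the sets $\{\rho\le\ell\}$, $\ell<\infty$,
are compact. For a flag we put $\rho(G,K)=\rho(G)$. If $G_*=0$, then $\rho(0,K)$ is
just the distance from $\xi_*$ to the base point of $K$.

Let $U'\times U''$ be a product chart for a smooth field of ideals $K'$, and let
$(G,K)$ be a flag at $(a,b)$ with $K\subset K'$. Then $G$ and $K$ are ideals of the
algebra $T_aU'$, so they define a flag at $(a,b')$ for every $b'\in U''$. A path
obtained by moving $b'$ along a curve is called a \emph{slide}. An ideal
$K\subset K'$ is regular if and only if it extends to a field of ideals of $TU'$
near $a$. Hence sliding commutes with taking hulls.

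\begin{definition}\label{def3}
Let $0\le\ell<\infty$ and $m\ge2$. An \emph{$\ell$-front of rank $m$} is a nonempty
compact set $\F$ of flags such that
\begin{enumerate}
\item[(i)] for $(G,K)\in\F$, $K$ is admissible, $\dim K=m$ and $\rho(G)\le\ell$;
\item[(ii)] every slide which starts in $\F$ and stays in $\{\rho\le\ell\}$ stays in
$\F$.
\end{enumerate}
\end{definition}

If $K\subset K'$ with $K'$ regular, then $K'^\perp\subset\bar K^\perp$, and this
persists for the extensions. Since $\F$ is closed, it is therefore enough to check
(ii), at each $(G,K)\in\F$, for the slides in one product chart for $\bar K$.

\begin{lem}\label{lem:front}
If some front contains $(G,K)$, then there is an admissible ideal at $\xi_*$ of
dimension at least $\dim\bar K$.
\end{lem}

\begin{proof}
We divide the proof into four claims.

\vskip 2mm
\noindent\textbf{Claim 1.} {\it Let $\F$ be an $\ell$-front, and let $m'$ be the
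maximum of $\dim\bar K$ on $\F$. Then
$\{(G,\bar K):(G,K)\in\F,\ \dim\bar K=m'\}$ is an $\ell$-front of rank $m'$.}
\vskip 1mm

Condition (i) follows from Lemma \ref{lem:adm}, and (ii) holds since sliding
commutes with taking hulls. For compactness, let $(G_i,K_i)\to(G,K)$ in $\F$ with
$\dim\bar K_i=m'$. For large $i$, the extension of $\bar K$ contains $K_i$, and hence
$\bar K_i$. By the choice of $m'$ it equals $\bar K_i$. So $\bar K_i\to\bar K$, which
proves Claim 1.

\vskip 2mm
Let $m$ be the largest rank of any front, and let $\F$ be an $\ell_0$-front of rank
$m$. By Claim 1, $m\ge\dim\bar K$ for every member $(G,K)$ of every front. In
particular, $K$ is regular for every member of a front of rank $m$. For
$0\le\ell\le\ell_0$ define
$$
\F_\ell=\{\zeta:\ \rho(\zeta)\le\ell,\ \zeta\text{ is joined to }\F
\text{ by a path of length}\le\ell_0-\ell\}.
$$
Then $\F_{\ell_0}=\F$, and $\{(\zeta,\ell):\zeta\in\F_\ell\}$ is compact. Every member
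of $\F_\ell$ is the point $\zeta_\ell$ of a path $\zeta_\tau=(G_\tau,K_\tau)$,
$\ell\le\tau\le\ell_0$, of speed at most $1$, with $\zeta_\tau\in\F_\tau$ for all
$\tau$. The members of $\F_0$ lie over $\xi_*$. So it suffices to show that $\F_0$ is
a front.

\vskip 2mm
\noindent\textbf{Claim 2.} {\it Let $\ell<t\le\ell_0$ and suppose that $\F_t$ is a
$t$-front. Let $\zeta_\tau$, $\ell\le\tau\le t$, be part of a path as above, lying over
a curve $(a(\tau),b(\tau))$ in a product chart for $K'$, with $K_\tau\subset K'$.
Denote by $\zeta(\tau,b')$ the flag $\zeta_\tau$ slid to $(a(\tau),b')$. Let $\beta$ be
a curve in $U''$ starting at $b(\ell)$.
\begin{enumerate}
\item[(a)] If $\beta$ has length at most $t-\ell$, then $\zeta(t,\beta)$ lies in $\F_t$.
\item[(b)] If $\rho\le\ell$ on $\zeta(\ell,\beta)$, then $\zeta(\ell,\beta)$ lies in
$\F_\ell$.
\end{enumerate}}

If $b'$ and $b''$ are joined in $U''$ by a curve of length at most $t-\ell$, then
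$\zeta(t,b')$ and $\zeta(\ell,b'')$ are joined by a path of length at most $t-\ell$.
Indeed, we may move in both factors at once and use \eqref{eq:norm}. Taking
$b''=b(\ell)$, we get $\rho(\zeta(t,b'))\le t$ for all $b'$ on the curve $b$, and in
case (a) for all $b'$ on $\beta$. Taking $b''=b'$, we get the same bound on $\beta$ in
case (b). Now slide $\zeta_t$ back along $b$ and then along $\beta$. By (ii),
$\zeta(t,\beta)$ lies in $\F_t$ in both cases. In case (b), each point of
$\zeta(\ell,\beta)$ is thus joined to $\F_t$ by a path of length at most $t-\ell$, and
so belongs to $\F_\ell$. This proves Claim 2.

\vskip 2mm
\noindent\textbf{Claim 3.} {\it If $\ell<\ell_0$ and $\F_t$ is a $t$-front for all
$t\in(\ell,\ell_0]$, then $\F_\ell$ is an $\ell$-front.}
\vskip 1mm

By compactness, $\F_\ell\ne\emptyset$. For $\zeta_\ell\in\F_\ell$, the ideal $K_\ell$ is
the limit of the admissible ideals $K_\tau$, which gives (i). For (ii), apply Claim
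2(b) in a product chart for the extension $K'$ of $\bar K_\ell$, with $t$ close to
$\ell$.

\vskip 2mm
\noindent\textbf{Claim 4.} {\it If $t>0$ and $\F_t$ is a $t$-front, then $\F_\ell$ is
an $\ell$-front for all $\ell<t$ close to $t$.}
\vskip 1mm

The ideals $K$ occurring in $\F_t$ form a compact subset of $\I^{\rm reg}$. So there
is $\epsilon\in(0,t]$ such that each of them extends to a product chart containing
the closed ball of radius $2\epsilon$ about its base point. Let $t-\epsilon\le\ell<t$.

Starting from any $(G,K)\in\F_t$, move $G$ along a shortest path towards $G_*$ for a
length $\min\{t-\ell,\rho(G)\}$, and carry $K$ along by its extension. The endpoint
belongs to $\F_\ell$, so $\F_\ell\ne\emptyset$.

Let $\zeta_\ell\in\F_\ell$. The path $\zeta_\tau$, $\ell\le\tau\le t$, lies over the
chart of $K_t$, and the $K_\tau$ are the values of the extension $K'$ of $K_t$. Thus
(ii) follows from Claim 2(b). Let $\phi_s$ be the flow of the unit $q$ of $K'^\perp$.
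Since $\|q\|\le1$, the curve $\phi_s(b(\ell))$ stays in $U''$ for $|s|\le t-\ell$. By
Claim 2(a), $K'$ is admissible, so that $B=0$, at all points $(a(t),\phi_s(b(\ell)))$
with $|s|\le t-\ell$. Lemma \ref{lem:prop}, with $v=q$ and the curve
$\tau\mapsto(a(t-\tau),b(\ell))$, $0\le\tau\le t-\ell$, shows that $B=0$ at $K_\ell$.
The same argument applies to each $K_\tau$. Hence $K_\tau$ is parallel along the
path, and $K_\ell\subset H$. This gives (i) and proves Claim 4.

\vskip 2mm
By Claims 3 and 4, $\F_0$ is a front. This proves Lemma \ref{lem:front}.
\end{proof}

\subsection{The distribution $H$ is a field of ideals}\label{sect:3.4}

Let $K_{\max}(\xi)$ be the sum of all admissible ideals at $\xi$. We apply Lemma
\ref{lem:front} twice.

\begin{lem}\label{lem:lower}
We have $\dim K_{\max}(\xi)\ge3$ for every $\xi\in\hat M$.
\end{lem}

\begin{proof}
Take $\xi_*=\xi$ and $G_*=0$. Let $\mathcal S_H=\{K\in\mathcal S:K\subset H\}$, and let
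$\F$ consist of the flags $(0,K)$ with $K$ in the closure of $\mathcal S_H$ and
$\rho\le\ell$. By Lemma \ref{lem:seed}, this compact set satisfies (i), and it is
nonempty for large $\ell$.

To check (ii), let $K=\lim K_i$ with $K_i\in\mathcal S_H$, and let $K\subset K'$ in a
product chart for $K'$. Then $K_i\subset K'$ for large $i$. Sliding $K_i$ gives a
continuous family of simple ideals of dimension $m_0$. By Lemma \ref{lem:block}
their blocks stay in $V$, so they belong to $\mathcal S$. By Lemma \ref{lem:seed} the
family is parallel, so it stays in $\mathcal S_H$. The slides of $K$ are limits of
these. Thus $\F$ is a front of rank $m_0\ge3$, and Lemma \ref{lem:front} applies.
\end{proof}

\begin{lem}\label{lem:H}
$H$ is an ideal at every point of $\hat M$.
\end{lem}

\begin{proof}
Let $d\ge3$ be the minimum of $\dim K_{\max}$, and let $\Omega$ be the set where it is
attained. Since limits of admissible ideals are admissible, $\Omega$ is open and
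$K_{\max}$ is continuous on $\Omega$. Hence $K_{\max}$ is regular and parallel on
$\Omega$.

On $\Omega$ consider the parallel field $v=q-\frac12e=\frac12(q-p)$ associated with
$K_{\max}$. As $L_v$ is parallel, the Codazzi equation gives $\nabla_vL=0$. Since
$R(v,\cdot)=0$, also $\nabla_v(\nabla L)=0$. So $C$, $\nabla C$ and $H$ are parallel
along the integral curves of $v$, which are geodesics. By continuity this remains
true up to a finite endpoint of such a geodesic. Thus $\dim K_{\max}=d$ at the
endpoint, which therefore lies in $\Omega$. It follows that the flow of $v$ on
$\Omega$ is complete.

Now take $\xi_*\in\Omega$ and $G_*=K_{\max}(\xi_*)$. Let $\ell\in(0,\infty]$ be the
infimum of $\rho$ on the closed set $\I\setminus\I^{\rm reg}$. We claim that every $G$
with $T:=\rho(G)<\ell$ is admissible. Join $G_*$ to $G$ by a path $c(t)$,
$0\le t\le2T$, of speed at most $\frac12$. Let $\phi_s$ be the flow on $\I^{\rm reg}$
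of the field $v=\frac12(q-p)$ of the tautological ideal. Since $\|v\|=\frac12$, for
$|s|\le2T-t$ the points $\phi_s(c(t))$ stay in the compact subset $\{\rho\le T\}$ of
$\I^{\rm reg}$. In particular they are defined. By the preceding paragraph, $B=0$ on
the whole orbit of $G_*$. So Lemma \ref{lem:prop} gives $B=0$ at $G$. This applies to
every point of $c$. Hence $G$ is a parallel translate of $G_*$ and lies in $H$, as
claimed.

Suppose that $\ell<\infty$. By passing to limits along shortest paths, every $G$ with
$\rho(G)\le\ell$ is admissible. Then $\{(G,G):\rho(G)\le\ell\}$ is an $\ell$-front of
rank $d$, condition (ii) being automatic. By compactness it contains a non-regular
$G$, for which $\dim\bar G>d$. Lemma \ref{lem:front} now gives
$\dim K_{\max}(\xi_*)>d$, a contradiction.

Therefore $\ell=\infty$. The set $\{\rho<\infty\}$ is then a component of
$\I^{\rm reg}$ on which $B=0$. As the sets $\{\rho\le T\}$ are compact, curves in
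$\hat M$ lift to this component, so it covers $\hat M$. Since $\hat M$ is simply
connected, $G_*$ extends to a global parallel field of ideals $G\subset H$. Now
$G\cap e^\perp$ is a nonzero parallel subbundle of $V$. It equals $V$ because $M_1$ is
irreducible, and so $G=H$.
\end{proof}

\begin{proof}[\textbf{Completion of the Proof of the Main Theorem}]
Lemma \ref{lem:H}, applied to each $M_j$, gives parallel fields of ideals
$H_1,\ldots,H_k$ with $H_j\cap e^\perp=TM_j$. The unit of a nonzero parallel field of
ideals in $H_j$ is a parallel section of $H_j$. As $TM_j$ has no nonzero parallel
section, it is proportional to the unit of $H_j$, so that ideal is $H_j$ itself.
Hence $H_i\cap H_j=0$, and thus $H_i\perp H_j$, for $i\ne j$.

The orthogonal complement $H_0$ of $H_1\oplus\cdots\oplus H_k$ is a parallel field of
ideals of dimension
$$
n+1-\sum_{j=1}^k(n_j+1)=n_0+1-k.
$$
Therefore $n_0\ge k-1$. Moreover, $H_0$ is tangent to the flat factor $\R\times\R^{n_0}$
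of $\hat M$. Lemma \ref{lem:calabi} gives (1) if $H_0=0$, and (2) otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm:1.1}}\label{sect:4}

Let $M=M'\times M''$, and suppose first that $\tilde c\le0$. For $Z\in N\cap TM$,
minimality and \eqref{eq:gauss} give
$$
0=\operatorname{Ric}(Z,Z)=(n-1)\tilde c\,|Z|^2-|A_Z|^2,
$$
so $A_Z=0$. If $X$ and $Y$ belong to orthogonal blocks, then \eqref{eq:eta} gives
$A_XY\in\R X\cap\R Y=0$. Each of $TM'$, $TM''$ is a sum of blocks and of a subspace of
$N$. Hence $A_XY=0$ for all $X\in TM'$ and $Y\in TM''$. By the symmetry of the cubic
form, $A_XX\in TM'$ and $A_YY\in TM''$. For unit vectors, \eqref{eq:gauss} now yields
$0=\la R(X,Y)Y,X\ra=\tilde c$. By the Gauss formula, the orthogonal subspaces
$\C\psi_*TM'$ and $\C\psi_*TM''$ of $\C^n$ are constant. This proves that
$\tilde c\ge0$ in all cases, and it proves (1).

Let now $\tilde c=1$. We may assume that $M$ is simply connected. Minimality means
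that $\operatorname{trace}L_z=(n+1)\la z,e\ra$ for all $z$. Applied to the unit of an
ideal $K$, this gives
\begin{equation}\label{eq:radius}
\dim K=(n+1)|p|^2.
\end{equation}
Choose $\xi$ where $\dim N$, the number of simple ideals, is smallest. This number is
then constant near $\xi$, so the limit ideals at $\xi$ are exactly the simple ideals
$K_1,\ldots,K_s$. By Lemma \ref{lem:hull} they are regular, and their extensions are
simple. By \eqref{eq:radius} and Lemma \ref{lem:cone}, they are parallel near $\xi$.
Also $s\ge2$, because $TM$ is not a block by Lemma \ref{lem:block}.

Let $F$ be as in \eqref{eq:lift}, and let $\Pi_j$ be the orthogonal projection of
$\C^{n+1}$ onto the constant subspace $\C F_*K_j$. Near $\xi$ it preserves
$F_*T\hat M$. Minimal immersions into analytic manifolds are real analytic, so this
holds everywhere. Define $P_j$ on $\hat M$ by $F_*P_j=\Pi_jF_*$. The tangent and normal
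parts of \eqref{eq:lift} give $\nabla P_j=0$ and $[P_j,L_x]=0$. So the $K_j$ extend to
global parallel fields of ideals.

Lemma \ref{lem:calabi} and \eqref{eq:radius} now give a local Calabi product with the
stated radii. Its factors are minimal, since $\operatorname{trace}L_x=0$ for
$x\in K_j\cap e^\perp$. Finally, $K_j\cap e^\perp$ is either zero or a block at $\xi$. In
the latter case the factor is irreducible and non-flat near every point, because
the local and restricted holonomy groups of an analytic metric coincide. This
proves (2). \qed

\section{Examples}\label{sect:5}

\begin{exa}\label{exa:5.1}
\emph{Completeness cannot be omitted from the Main Theorem.} Let $n=n_1+n_2$ with
$n_1,n_2\ge3$. For $x_j\in\R^{n_j}$ with $0<s_j:=|x_j|<\frac12$, put
$$
z=\big(e^{i\log s_1}x_1,\ e^{i\log s_2}x_2\big)\in\C^n,\qquad t=|z|^2<\tfrac12.
$$
Then $\la iz,dz\ra=\frac12dt$, and
\begin{equation}\label{eq:cones}
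|dz|^2=\sum_{j=1}^2\big(2ds_j^2+s_j^2g_{\mathbb S^{n_j-1}}\big).
\end{equation}
Choose functions $\alpha(t),\beta(t)$ with
$$
\alpha'=-\frac1{1+\sqrt{1-2t}},\qquad \tfrac12+t\alpha'+(1-t)\beta'=0,
$$
and define $\tilde\psi=(e^{i\alpha}z,\sqrt{1-t}\,e^{i\beta})\in\mathbb S^{2n+1}(1)$. The
second equation says that $\tilde\psi$ is horizontal, and a direct computation gives
$$
|d\tilde\psi|^2=|dz|^2+\frac{t\alpha'^2+\alpha'+\frac12}{1-t}\,dt^2=|dz|^2.
$$
So $\Pi\circ\tilde\psi$ is a Lagrangian isometric immersion of the product
\eqref{eq:cones} of two cones into $\CP^n(4)$. On each cone the kernel of the
curvature tensor is the radial direction, which is not parallel. Hence no open
subset carries a nonzero parallel vector field. The immersion is therefore nowhere
a Calabi product with at least two factors.
\end{exa}

The Main Theorem implies that $A_Z$ is scalar on $TM_j$ whenever $Z\perp TM_j$. This
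property makes sense for every $\tilde c$, and it holds whenever $M_j$ splits off as a
factor of a product or of a Calabi product.

\begin{exa}\label{exa:5.2}
\emph{This property fails for complete Lagrangian submanifolds of $\C^3$ and of
$\mathbb{CH}^4$.} Let $f:\R\to[0,1]$ be smooth, with support in $[1,2]$ and maximum
$1$. Let $\varphi\not\equiv0$ be smooth and $C^1$-small, with support in $[\frac32,2]$.
Then $\omega(s,t)=\varphi(f(s)+f(t))$ has support in $[1,2]^2$. The linear Goursat
problem
$$
\partial_tE_1=\omega_sE_2,\quad \partial_sE_2=-\omega_tE_1,\qquad E_1(s,1)=E_2(1,t)=1
$$
has a smooth solution on $\R^2$, uniformly close to $(1,1)$. So the metric
$E_1^2ds^2+E_2^2dt^2$ is complete. The frame $e_1=\partial_s/E_1$, $e_2=\partial_t/E_2$
satisfies $\nabla e_2=d\omega\otimes e_1$. Hence the metric is flat, with parallel frame
$$
X=\cos\omega\,e_1+\sin\omega\,e_2,\qquad Z=-\sin\omega\,e_1+\cos\omega\,e_2.
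$$
The cubic form $f'(s)E_1^2ds^3-f'(t)E_2^2dt^3$ satisfies \eqref{eq:gauss} with
$\tilde c=0$. Its Codazzi equation reduces to
$f'(t)E_1\partial_tE_1+f'(s)E_2\partial_sE_2=0$, which holds. We obtain a complete flat
Lagrangian surface $\Sigma$ in $\C^2$, on which
$$
A_ZX=-\sin\omega\cos\omega\Big(\frac{f'(s)}{E_1}e_1+\frac{f'(t)}{E_2}e_2\Big)\not\equiv0.
$$

The part $\{s<1\}$ of $\R\times\Sigma\subset\C^3$ is the product of a Lagrangian
half-plane in $\C^2$ and a plane curve tangent to $Z$. Replace this half-plane by the
gradient graph of a compactly supported function, chosen so that the graph is not
flat. The result is a complete Lagrangian submanifold $M$, isometric to $M_1^2\times\R$,
where $M_1$ is non-flat and $Z$ is tangent to $\R$. At a point with $s>1$ where
$A_ZX\ne0$, the operator $A_Z$ annihilates the first factor of $\R\times\Sigma$. Both
that factor and $X$ are tangent to $M_1$, so $A_Z$ is not scalar on $TM_1$.

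Finally, let $T$ be the unit field along the first factor of $\R\times M$, and set
$$
A'_TT=2T,\qquad A'_TY=A'_YT=Y,\qquad A'_YY'=A_YY'+\la Y,Y'\ra T
$$
for $Y,Y'\in TM$. The equations of Gauss and Codazzi hold with $\tilde c=-1$. This
gives a complete Lagrangian submanifold of $\mathbb{CH}^4(-4)$ on which $A'_Z$ is not
scalar on $TM_1$.
\end{exa}

\end{document}
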